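# A one-count proof of the wasted-work bound for relaxed schedulers, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alistarh, Koval and Nadiradze proved that a randomized incremental algorithm run under a $k$-relaxed scheduler wastes $O(k^4\log n)$ steps in expectation. We prove this by one direct count, with no auxiliary lemmas. The count gives the optimal leading constant: for sorting by insertion into a binary search tree, the worst scheduler wastes $(1+o(1))\,k(k-1)^3\ln n$ steps in expectation, for each fixed $k\ge2$.

The statement and the whole proof are in Sections 1 and 2. The later sections are supplements, and the proof does not use them.

## 1. The theorem

### Model

We use the model of Alistarh, Koval and Nadiradze [1]. There are tasks $1,\dots,n$ and a random set of dependencies $i\to j$ with $i<j$, read "$j$ depends on $i$". We assume

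$$\Pr[i\to j]\le C/i\qquad\text{for all } i<j. \tag{D}$$

Initially all tasks are *pending*. At each step a scheduler returns a pending task $j$. If $j$ depends on a pending task, the step is *wasted*. Otherwise $j$ is processed and stops being pending.

The *rank* of a pending task $i$ is the number of pending tasks $\le i$. The scheduler obeys two rules.

- **(R) Rank bound.** The returned task has rank at most $k$.
- **(F) Fairness.** While a task is the smallest pending task, at most $f-1$ steps return other tasks.

The scheduler is otherwise arbitrary. It may be randomized and may know all the dependencies in advance. The $k$-relaxed schedulers of [1] are the case $f=k$.

Let $W$ be the number of wasted steps, and let $H_n=\sum_{i\le n}1/i$.

**Theorem 1.** *Under (D), (R) and (F),*

$$\mathbb E\,W\le C\,(k-1)^2\binom f2 H_n .$$

*In particular, for a $k$-relaxed scheduler, $\mathbb E\,W\le \frac C2\,k(k-1)^3H_n=O(k^4\log n)$.*

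### Previous results

The main theorem of [1], Theorem 3.3, states that $\mathbb E\,W=O(\mathrm{poly}(k)\log n)$. Its proof gives $2Ck^4H_n$. It builds on work of Alistarh, Brown, Kopinsky and Nadiradze [2], and the hypothesis (D) comes from Blelloch, Gu, Shun and Sun [3]. The lower bound in [1, Theorem 5.1] is $\Omega(\log n)$, for the MultiQueue scheduler. I know of no later simplification or improvement of the upper bound.

The proof in [1] has four parts:

1. A timing lemma shows that no task $j\ge i+2k^2$ is returned while $i$ is pending.
2. A second timing lemma shows that larger tasks are returned at most $k^2$ times while $i$ is pending.
3. A recursion along chains of dependencies charges each wasted step to a pair of tasks.
4. The probability that a pair is charged is factored, using an assertion that a scheduling event and a dependency event are independent.

### What is new

**A simpler proof.** We give each step that passes over task $i$ a tag consisting of two small integers. The tag itself bounds how far beyond $i$ the returned task can be, so a union bound and a sum over tags finish the proof.

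This one count replaces both timing lemmas. There is no recursion and no independence claim. We also do not need the second hypothesis of [1], that the dependency $i\to j$ is governed only by the tasks $1,\dots,i,j$.

One idea is retained from [1, 2]: a task can be passed over only when its rank is small, and fairness then forces its rank down.

**The optimal constant.** The count improves the bound of [1] by a factor of more than four. Section 3 shows that its leading constant is exactly right for all $k,f\ge2$. In particular, $k^4$ is the true dependence on $k$.

**One proof for both models.** The transactional theorem of [1], for which both lemmas are proved again there, follows by changing $f$ (Section 4.1).

## 2. Proof of Theorem 1

Fix a task $i$. An *overtake* of $i$ is a step that returns a task $j>i$ while $i$ is pending. Give the overtake the tag $(a,c)$ if $i$ has rank $k-a$ at that step and this is the $c$-th overtake of $i$ at that rank. By (R), $1\le a\le k-1$. By (F), $1\le c\le f-1$, because the smallest pending task cannot change unless the rank of $i$ drops.

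Suppose overtake $(a,c)$ returns $j$. Each of the tasks $i+1,\dots,j$ is either still pending or was returned by an earlier overtake of $i$. At most $a$ of them are pending, by (R). There are at most $(a-1)(f-1)+c-1$ earlier overtakes, since the rank of $i$ never rises. Adding these gives

$$j-i\le (a-1)f+c. \tag{1}$$

So overtake $(a,c)$ can return a task that depends on $i$ only if one of the $(a-1)f+c$ tasks following $i$ depends on $i$. This event does not involve the scheduler, and by (D) its probability is at most $((a-1)f+c)\,C/i$.

Every wasted step is an overtake of some $i$ by a task that depends on $i$. Hence

$$\mathbb E\,W\le\sum_{i=1}^{n}\frac Ci\sum_{a=1}^{k-1}\sum_{c=1}^{f-1}\bigl((a-1)f+c\bigr)=C\,(k-1)^2\binom f2H_n. \qquad\blacksquare$$

## 3. The constant is optimal

In *BST sorting*, $n$ distinct keys are inserted into a binary search tree in uniformly random order, and $i\to j$ means that $i$ is an ancestor of $j$. This happens exactly when the keys of $i$ and $j$ are adjacent among the keys of $1,\dots,i,j$. Therefore

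$$\Pr[i\to j]=i\Big/\binom{i+1}2=\frac2{i+1}, \tag{2}$$

and (D) holds with $C=2$.

Put $A=(k-1)^2\binom f2$ and $L=(k-1)f$. Theorem 1 gives $\mathbb E\,W\le 2A(\ln n+1)$.

**Theorem 2.** *For all $k,f\ge2$ there is a scheduler obeying (R) and (F) under which BST sorting has*

$$\mathbb E\,W\ge 2A\,\bigl(\ln n-O(\log L)\bigr),$$

*where the implied constant is absolute.*

This scheduler knows the dependencies. The theorem makes no claim about schedulers that cannot see them.

**Proof.** The right side of (1) ranges over the set $T=\{1\le\tau<L: f\nmid\tau\}$. Let $g(d)$ be the number of $\tau\in T$ with $\tau\ge d$. Then

$$\sum_{d=1}^{L-1}g(d)=\sum_{\tau\in T}\tau=A.$$

For $3L<i\le n-3L$ and $1\le d<L$, call a dependency $i\to i+d$ *isolated* if it is the only dependency with both ends in $I_i=[i-3L,\,i+3L]$. Its *block* is the interval $[i-k+2,\,i+d]$, which lies inside $(i-L,\,i+L)$. Distinct isolated dependencies have disjoint blocks, since otherwise both would lie in one of the two intervals $I_i$.

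*The scheduler.* It returns the smallest pending task, except that on reaching the first task of a block it performs the following steps $\tau=1,\dots,L$:

- If $f\mid\tau$, it returns the smallest pending task.
- Otherwise it returns $i+\min(\tau,d)$.

Rule (F) holds by construction. The steps $f,2f,\dots,L$ process the tasks $i-k+2,\dots,i$, so $i$ is pending until step $L$.

By isolation, all steps $\tau<d$ succeed. So at each step $\tau\le d$, the task $i+\tau$ has rank $(k-1+\tau)-(\tau-1)=k$. Ranks never rise, so (R) holds throughout.

Every step $\tau\in T$ with $\tau\ge d$ returns $i+d$ and is wasted. Each isolated dependency of length $d$ therefore causes $g(d)$ wasted steps.

*Most short dependencies are isolated.* Let $i\ge6L$. The keys of the tasks before $I_i$ cut the line into gaps. Call $v\in I_i$ *crowded* if its key lies in the same gap as that of an earlier task of $I_i$. The two ends of a dependency inside $I_i$ share a gap. Hence two such dependencies force two crowded tasks: either their larger ends differ, or three tasks share a gap.

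Given the relative order of the keys of $1,\dots,v-1$, the key of $v$ falls into one of $v\ge i/2$ equally likely slots. It is crowded only if its slot is next to one of the at most $6L$ earlier keys of $I_i$. This has conditional probability at most $24L/i$. So $I_i$ contains two dependencies with probability at most

$$\binom{6L+1}2\left(\frac{24L}i\right)^2=O(L^4/i^2).$$

Together with (2), this gives, for $n\ge12L^4$,

$$\mathbb E\,W\ge\sum_{i=6L^4}^{n-3L}\ \sum_{d=1}^{L-1}g(d)\left(\frac2{i+1}-O\!\left(\frac{L^4}{i^2}\right)\right)\ge2A\bigl(\ln n-4\ln L-O(1)\bigr).$$

For $n<12L^4$ we have $\ln n=O(\log L)$, and the claim is trivial. $\blacksquare$

## 4. The other upper bounds of [1]

### 4.1 Transactions

In the transactional model [1, Section 4], tasks run concurrently in *attempts*, each of which commits or aborts. The rules are as follows.

- An attempt aborts only if it overlaps an attempt of a task on which it depends.
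- Each attempt overlaps at most $B$ others.
- Task $j$ can start only after at least $j-k$ smaller tasks have committed.
- While the smallest uncommitted task waits to start, at most $k-1$ other attempts start.

**Corollary 3** ([1, Theorem 4.3]). *Under (D), the expected number of aborts is at most*

$$C(k-1)^2\binom{k+2B}2H_n=O\bigl(k^2(k+B)^2\log n\bigr).$$

**Proof.** Let "pending" mean uncommitted, and let a step be the start of an attempt. Section 2 applies unchanged, because it needs only that a task stops being pending at some time after it has been returned.

An aborted attempt of $j$ overlaps an attempt of some $i$ with $i\to j$. So $i$ was pending when the attempt of $j$ started, and that step was wasted.

The third rule gives (R). For (F), suppose that $m$ has just become the smallest pending task. At most $B$ other attempts start during its current attempt, if it has one. If $m$ is then still pending, at most $k-1$ start while it waits, and at most $B$ start during its next attempt, which commits. So (F) holds with $f=k+2B$. $\blacksquare$

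### 4.2 Delaunay triangulation

For Delaunay triangulation, [1] takes (D) from [3]. For completeness, here is a direct verification by standard backwards analysis.

The points lie inside a fixed bounding triangle and, together with its corners, are in general position. They are inserted in uniformly random order. Write $\mathrm{DT}(S)$ for the Delaunay triangulation of $S$ and the three corners.

The *cavity* of a new point is the set of triangles whose circumdisks contain it. Inserting the point deletes these triangles and joins the point to all their vertices. We have $i\to j$ if the cavities of $i$ and $j$ in $\mathrm{DT}(\{1,\dots,i-1\})$ have at least an edge in common.

**Proposition 4.** *These dependencies satisfy (D) with $C=12$.*

**Proof.** Condition on the set $S$ of the $i+1$ points labelled $1,\dots,i,j$. The points $x,y$ labelled $i,j$ form a uniformly random pair in $S$. Suppose that $i\to j$.

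If the cavities share a triangle, then $x$ and $y$ are the only points inside its circumdisk. Shrink this disk about its centre until its boundary meets one of them, and then about that point until its boundary meets the other. The resulting empty disk shows that $xy$ is an edge of $\mathrm{DT}(S)$.

Otherwise the cavities lie on opposite sides of an edge $uv$, and inserting $x$ creates the triangle $uvx$. Inserting $y$ then either deletes $uvx$ and creates the edge $xy$, or keeps $uvx$ and creates $uvy$.

In every case $\{x,y\}$ is either an interior edge of $\mathrm{DT}(S)$ or the pair of vertices opposite one. There are $3(i+1)$ interior edges, so

$$\Pr[i\to j]\le 6(i+1)\Big/\binom{i+1}2=\frac{12}i. \qquad\blacksquare$$

### 4.3 Shortest paths

The remaining upper bound of [1] is separate from the main theorem. It concerns Dijkstra's algorithm run with a queue that obeys (R) and (F) and supports decrease-key. A popped vertex is reinserted if its tentative distance later improves.

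Let $w>0$ be the least edge weight, $d(v)$ the distance from the source to $v$, and $d_{\max}$ the largest finite distance. The proof below uses the same buckets as [1], which come from $\Delta$-stepping [4]. It counts only wasted pops, and so avoids the comparison with a modified execution made in [1].

**Proposition 5** (cf. [1, Theorem 6.1]). *On a graph with $n$ vertices there are at most $n+(k-1)(f-1)\,d_{\max}/w$ pops.*

**Proof.** Each vertex $v$ is popped at most once with key $d(v)$. Call all other pops wasted.

Consider a wasted pop of $v$, and let $\mu$ be the smallest key in the queue just before it. On a shortest path to $v$, take the first vertex $u$ not yet popped with key $d(u)$. It is in the queue with that key. So $u\ne v$, and

$$\mu+w\le d(u)+w\le d(v)<\mathrm{key}(v).$$

Give this pop the *level* $\ell$ defined by $\mu<\ell w\le\mu+w$. This is an integer between $1$ and $d_{\max}/w$.

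At the first wasted pop of level $\ell$, at most $k-1$ queue entries have keys below $\ell w$, by (R). Every key assigned from then on is at least $\mu+w\ge\ell w$. So at every wasted pop of level $\ell$, the minimum of the queue is one of these entries, and it is passed over. By (F), there are at most $(k-1)(f-1)$ such pops. $\blacksquare$
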